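# Energy minimization on spheres with and without forbidden distances

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *code* is a finite set $C\subset\mathbb S^{n-1}$. Its *inner products* are the numbers $x\cdot y$ with $x\ne y$ in $C$. It is an *$s$-code* if they are all at most $s$, and *$T$-avoiding* if none lies in $T$. Put $E_h(C)=\sum_{x\ne y}h(x\cdot y)$.

A smooth function $h$ on $[-1,1)$ is *absolutely monotone* if $h^{(j)}\ge0$ for all $j\ge1$. A code is *$T$-avoiding universally optimal* if, for every such $h$, it minimizes $E_h$ among $T$-avoiding codes of its size.

### Previous results

Cohn and Kumar [CK] proved that a $(2d-1)$-design with $d$ inner products is universally optimal with $T=\varnothing$. Boyvalenkov, Cherkashin and Dragnev [BCD] proved $T$-avoiding universal optimality for:

- eight codes related to the Leech and Barnes–Wall lattices, by a separate computation for each code and each $T$ (see [BD] for dimension 48);
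- three-distance 3-designs satisfying two extra inequalities;
- embeddings of strongly regular graphs with inner products $p<q$, $p+q\le0$, where $T=[-1,p)$.

The later general framework [BCDG] is conditional on positivity hypotheses.

Without forbidden sets, Cohn, de Laat and Leijenhorst [CLL] completed the proof that the seven known triangle-free strongly regular graphs give optimal codes. They conjectured that three-point bounds prove this for all such graphs; this is Conjecture 4.2 in [BCD]. They also proved that the Kerdock spherical codes are optimal packings up to dimension 1024, and universally optimal in dimension 16. The current version of [CLL] reports that Cheng has proved packing optimality for the remaining Kerdock codes.

### New results

The first theorem replaces case-by-case positivity checks by a general statement.

**Theorem 1.** *Let $D$ be a $\tau$-design with inner products $t_1<\dots<t_d$, $d\geq2$, and let $T_0=(t_{d-1},t_d)$.*

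*(a) If $\tau=2d-3$, then $D$ is $T_0$-avoiding universally optimal.*

*(b) If $D=-D$, $d\ge5$ and $\tau=2d-5$, then $D$ is $(T_0\cup-T_0)$-avoiding universally optimal.*

Part (a) applies to the codes of [BCD] with 47104, 11178, 2816, 2048 and 2025 points. For the upper gap, it removes both extra inequalities from their three-distance theorem. Part (b) applies to the codes with 93150, 4320 and 52 416 000 points. The other choices of $T$ in [BCD], and their 48600-point code, are not covered. One cannot drop $T_0$ in general, since $D_4$ is not universally optimal [CCEK].

The next two theorems have **no forbidden set**. Call $h$ *$\Lambda$-steep* if it is absolutely monotone, positive on $(-1,1)$, and $h'\ge\Lambda h$. Examples are the Riesz potentials $|x-y|^{-\sigma}$ with $\sigma\ge4\Lambda$ and the Gaussians $e^{\sigma t}$ with $\sigma\ge\Lambda$.

**Theorem 2.** *Let $G$ be a connected triangle-free strongly regular graph on $v$ vertices that is not complete bipartite. Let $C_G\subset\mathbb S^{n-1}$ be its embedding in the eigenspace of its least eigenvalue, with inner products $p<q$.*

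*(a) Every $q$-code in $\mathbb S^{n-1}$ has at most $v$ points. Equality holds only for embeddings of strongly regular graphs with the parameters of $G$.*

*(b) There is $\Lambda=\Lambda(G)$ such that $C_G$ minimizes $E_h$ among all $v$-point codes for every $\Lambda$-steep $h$.*

*(c) The optimality of $C_G$ has a three-point certificate.*

This proves the conjecture above; the precise form of the certificate is given in Section 4. Steepness cannot be omitted in (b). For $h=(1+t)^3$, two orthogonal pentagons in $\mathbb R^4$ beat the Petersen code, because they form a 3-design and it does not.

For $n=4^m$, the Kerdock spherical code $\mathcal K$ consists of $n/2+1$ mutually unbiased bases of $\mathbb R^n$ and their negatives (see [CLL]). It has $n(n+2)$ points and inner products $-1,0,\pm n^{-1/2}$. Like the 2816-point code, it is an antipodal 5-design covered by Theorem 1(a).

**Theorem 3.** *There is an absolute constant $A$ with the following property. For every $n=4^m\ge4096$ and every $(An\log n)$-steep $h$, the code $\mathcal K$ minimizes $E_h$ among all codes of size $n(n+2)$. Every minimizer is antipodal with inner products in $\{-1,0,\pm n^{-1/2}\}$.*

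Packing optimality is the limit $\sigma\to\infty$ for $h=e^{\sigma t}$. The new content is exact energy minimization at finite steepness. I do not prove unrestricted universal optimality of $\mathcal K$.

Finally, the forbidden interval $(-1,-\frac13)$ in [BCD, Theorem 5.5] can be halved.

**Proposition 4.** *A $(-\frac23,-\frac13)$-avoiding $\frac13$-code in $\mathbb S^{21}$ has at most 2816 points.*

## 2. Preliminaries

Write $f(X,Y)=\sum_{x\in X,\,y\in Y}f(x\cdot y)$, including diagonal terms. Let $p_i$ be the monic Gegenbauer polynomials:
$$p_1=t,\quad p_2=t^2-\tfrac1n,\quad p_3=t^3-\tfrac{3t}{n+2},\quad p_4=t^4-\tfrac{6t^2}{n+4}+\tfrac3{(n+2)(n+4)}.$$
Call a polynomial *positive definite* (PD) if it is a nonnegative combination of the $p_i$.

We use three standard facts [CK]. The kernels $p_i(x\cdot y)$ are positive semidefinite. Products of PD polynomials are PD. A code $D$ is a $\tau$-design exactly when $p_i(D,D)=0$ for $1\le i\le\tau$. Hence, if $D$ is a $\tau$-design, $|C|=|D|$, and $f$ has degree at most $\tau$ and is PD up to an additive constant, then
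$$f(C,C)\ge f(D,D).\tag{1}$$

The Hermite interpolant of $h$ at $x_1,\dots,x_M$ satisfies
$$H=\sum_{j<M}h[x_1,\dots,x_{j+1}]\prod_{i\le j}(t-x_i),\qquad h-H=h[x_1,\dots,x_M,t]\prod_{i\le M}(t-x_i).\tag{2}$$
Divided differences of positive order of an absolutely monotone function are nonnegative.

If $g\ge0$ and $g'''\ge0$ on $[a-y,1)$, where $y>0$, then $g[a,a,t]\ge g[a,a,a-y]$ there. Thus
$$g(t)\ge g(a)+g'(a)(t-a)+\frac{g'(a)y-g(a)}{y^2}(t-a)^2\qquad(t\ge a-y).\tag{3}$$

Notation introduced below is local to its section.

## 3. Proof of Theorem 1

The following lemma is a finite-support version of [CK, Theorem 3.1]. We apply it to the distance distribution of the design itself.

**Lemma.** *Let $\nu$ be a positive measure with support $x_1<\dots<x_M$, and let $u$ be one of its orthonormal polynomials, with positive leading coefficient. Then $\int u\prod_{i\le j}(x-x_i)\,d\nu\ge0$ for $j<M$.*

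*Proof.* The measures $\nu_j=\prod_{i\le j}(x-x_i)\,\nu$ are positive. Let $f$ and $g$ be orthonormal polynomials of $\nu_{j-1}$ and $\nu_j$ respectively, with positive leading coefficients. Consider
$$\int fg\,d\nu_j=\int f\cdot(x-x_j)g\,d\nu_{j-1}.$$
The left side vanishes if $\deg g>\deg f$ and is positive if $\deg g=\deg f$. The right side vanishes if $\deg g<\deg f-1$ and is positive if $\deg g=\deg f-1$.

So on the support of $\nu_j$, the polynomial $f$ is a nonnegative combination of the orthonormal polynomials of $\nu_j$. By iteration the same holds for $u$. Now integrate. ∎

Let $\nu$ be the distribution of $x\cdot y$ for uniform $(x,y)\in D^2$. It agrees with the Gegenbauer measure on polynomials of degree at most $\tau$.

**(a)** Put $\Pi_j=\prod_{i\le j}(t-t_i)$. If $l<j\le d-1$, then $l+j\le\tau$. So $p_l$ is an orthogonal polynomial of $\nu$, and the $p_l$-coefficient of $\Pi_j$ has the sign of $\int p_l\Pi_j\,d\nu$. By the lemma, $\Pi_j$ is PD for $j\le d-1$.

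Interpolate $h$ at the $\tau+1$ nodes $t_1,t_1,\dots,t_{d-2},t_{d-2},t_{d-1},t_d$. The products in the formula (2) for $H$ have the form $\Pi_i\Pi_j$ with $i,j\le d-1$. So $H$ is PD up to a constant. Also $h\ge H$ outside $T_0$. For $T_0$-avoiding $C$ with $|C|=|D|$, (1) gives
$$E_h(C)\ge E_H(C)\ge E_H(D)=E_h(D).$$

**(b)** Let $a_1<\dots<a_e$ be the positive inner products. Put $\iota=1$ if $0$ is an inner product and $\iota=0$ otherwise, so $d=2e+1+\iota$. Apply the lemma to the image of $t^{2\iota}\nu$ under $t\mapsto t^2$. As in (a),
$$O_j=t^\iota\prod_{i\le j}(t^2-a_i^2)$$
is PD for $j\le e-1$, since the integrals involved have degree at most $4e-6+2\iota\le\tau$.

Interpolate $h$ simply at $\pm a_{e-1},\pm a_e$ and doubly at the other inner products. List these $\tau+1$ nodes in increasing order. Each product in $H$ then consists of at most two polynomials $O_j$ with $j\le e-1$, and factors $t+a$ with $a\ge0$. So it is PD. Moreover $h\ge H$ outside $T_0\cup-T_0$, and we conclude as in (a). ∎

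## 4. Proof of Theorem 2

We use the trace of the cube of a nonnegative matrix. Related spectral arguments appear in Rosenfeld [R] and Balla [Ba].

Let $G$ have parameters $(v,k,0,\mu)$, adjacency matrix $A_0$, and eigenvalues $k>r>0>-m$. Then $m=r+\mu$, $k=\mu+rm>m$, and
$$(A_0-rI)(A_0+mI)=\mu J.$$
Put $\Delta=q-p$ and $b=1-q$. The Gram matrix $bI+qJ-\Delta A_0$ of $C_G$ is $v/n$ times the projection onto the $(-m)$-eigenspace. Hence
$$b=r\Delta,\qquad qv=(k-r)\Delta,\qquad v/n=(r+m)\Delta.\tag{4}$$

For any $v$-point code $C$ with Gram matrix $\Gamma$, put
$$A=rI+(qJ-\Gamma)/\Delta.$$
Its diagonal is zero, and its other entries are $(q-x\cdot y)/\Delta$. We have $rI-\Gamma/\Delta\preceq A\preceq rI+qJ/\Delta$ and $\operatorname{rank}\Gamma\le n$. So the spectrum of $A$ consists of a largest eigenvalue $\lambda\in[r,k]$, then $v-n-1$ copies of $r$, then $\theta_1,\dots,\theta_n\le r$.

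Let $\varphi(x)=x^3-3m^2x$. Since $\operatorname{tr}A=\operatorname{tr}A_0=\operatorname{tr}A_0^3=0$,
$$\operatorname{tr}A^3=\operatorname{tr}\varphi(A)-\operatorname{tr}\varphi(A_0)=\varphi(\lambda)-\varphi(k)-\sum_i(\theta_i+m)^2(2m-\theta_i).\tag{5}$$

### Part (a)

Let $C$ be a $q$-code with $v$ points. Then $A$ is entrywise nonnegative, so $\operatorname{tr}A^3\ge0$. By Perron–Frobenius, $-\theta_i\le\lambda$. Comparing the traces of $A$ and $A_0$ gives
$$n\lambda\ge-\sum_i\theta_i=nm-k+\lambda.$$
As $n\ge2$, this and $\lambda\le k$ give $|\lambda-m|\le k-m$. Since $\varphi(x)-\varphi(m)=(x-m)^2(x+2m)$, we get $\varphi(\lambda)\le\varphi(k)$, with equality only if $\lambda=k$.

Now (5) forces $\lambda=k$, all $\theta_i=-m$, and $\operatorname{tr}A^3=0$. The equality $\lambda=k$ forces the top eigenvector to be $\mathbf 1$, and $\Gamma\mathbf 1=0$. Thus $(A-rI)(A+mI)=\mu J$, so
$$(A^2)_{xy}=\mu(1-A_{xy})\qquad(x\ne y).$$
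Since $\sum A_{xy}(A^2)_{xy}=0$, every nonzero entry of $A$ equals $1$. So $A$ is the adjacency matrix of a strongly regular graph with the parameters of $G$.

If a $q$-code had $v+1$ points, each of its $v$-point subsets would have sum zero. All its points would then coincide, which is impossible.

### Part (b)

Constants here depend only on $G$, and matrix norms are Frobenius norms. Fix a small $y>0$, and suppose $E_h(C)\le E_h(C_G)\le v^2h(q)$. By steepness, all inner products of $C$ are at most $q+2\Lambda^{-1}\log v$. For large $\Lambda$, compactness and (a) show that $\Gamma$ is entrywise within $y$ of the Gram matrix of an embedded graph with the parameters of $G$. Rename that graph $G$.

Put $Z=(A-rI)(A+mI)-\mu J$. The unit top eigenvector $u$ of $A$ satisfies $\lambda\le r+(k-r)(u\cdot\mathbf 1)^2/v$. Hence $\|uu^{\mathsf T}-J/v\|^2=O(k-\lambda)$, and so
$$\|Z\|^2=O\Big(k-\lambda+\sum_i(\theta_i+m)^2\Big).$$
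Since $\varphi'(k)>0$, (5) gives $\operatorname{tr}A^3\le-c\|Z\|^2$ for some $c>0$.

Let $Y$ agree with $A$ on the non-edges of $G$ and vanish elsewhere. Since $G$ is triangle-free, $\operatorname{tr}(A-Y)^3=0$. Therefore
$$\operatorname{tr}A^3=3\operatorname{tr}(A^2Y)+O(\|Y\|^2)=3\operatorname{tr}(ZY)+3\mu\sum Y_{xy}+O(\|Y\|^2).$$
Completing the square in $\|Z\|$ gives $\sum Y_{xy}\le O(\|Y\|^2)$. Writing $\sum'$ for the sum over the inner products $t$ of ordered non-edges, this says
$${\sum}'(t-q)\ge-M{\sum}'(t-q)^2,$$
with $M$ independent of small $y$.

Bound $h$ below by its tangent at $p$ on edges, and by (3) with $a=q$ on non-edges. For $\Lambda\ge2/y$,
$$E_h(C)-E_h(C_G)\ge h'(p)\Big|\sum_{x\in C}x\Big|^2+\big(h'(q)-h'(p)\big){\sum}'(t-q)+\frac{h'(q)}{2y}{\sum}'(t-q)^2.$$
This is nonnegative once $y\le1/(2M)$.

### Part (c)

The parameter sets with $r<3$ are those of the seven known graphs [Bi], for which certificates are known [CLL]. So let $r\ge3$.

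For a code $C$ of any size $N$, put
$$\sigma=\sum_x x,\qquad R=\sum_x xx^{\mathsf T}-\tfrac NnI,\qquad \ell=\tfrac{3b}{2v}(N-v),$$
$$\Theta=\sum_{x,y,z\text{ distinct}}(q-x\cdot y)(q-y\cdot z)(q-z\cdot x),\qquad U=\sum_x\big|Rx-\tfrac32q\sigma+\ell x\big|^2.$$
With $B=\Gamma-qJ$ and $\varepsilon=n^{-2}-q^3$, direct expansion gives
$$\begin{aligned}
\Theta&=\operatorname{tr}(bI-B)^3=-2Nb^3+3b\operatorname{tr}B^2-\operatorname{tr}B^3,\\
\operatorname{tr}B^2&=N^2(\tfrac1n+q^2)+\|R\|^2-2q|\sigma|^2,\\
\operatorname{tr}B^3&=\varepsilon N^3+\tfrac{3N}n\|R\|^2+\operatorname{tr}R^3-3q\sigma^{\mathsf T}R\sigma+3qN(q-\tfrac1n)|\sigma|^2,\\
U&=\operatorname{tr}R^3+(\tfrac Nn+2\ell)\|R\|^2-3q\sigma^{\mathsf T}R\sigma+(\tfrac94q^2N-3q\ell)|\sigma|^2+\ell^2N.
\end{aligned}$$
For $C_G$ we have $B=\Delta(rI-A_0)$, and $\Theta,R,\sigma$ vanish. This gives $\varepsilon v^2=b^3(1+3k/r^2)$ and $3bv(\frac1n+q^2)=2b^3+\varepsilon v^2$. Adding $\Theta$ and $U$ and using (4), we obtain
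$$\Theta+U+c_1N\|R\|^2+(c_2+c_3N)|\sigma|^2+c_4N(N-v)^2=c_5N(v-N),\tag{6}$$
where
$$c_1=\frac{\Delta(2m-r)}v,\qquad c_2=\frac{3bq}2,\qquad c_3=\frac{3q\Delta m(r-3)}{4v},$$
$$c_4=\frac{b^2}{v^2}\Big(b\Big(1+\frac{3k}{r^2}\Big)-\frac94\Big),\qquad c_5=\frac{b^3}v\Big(\frac{3k}{r^2}-1\Big).$$
We have $k>r^2$. Also $b>3/4$, because $q/b=(k-r)/(rv)<1/3$. So all $c_i\ge0$ and $c_5>0$.

The terms $\|R\|^2=p_2(C,C)$ and $|\sigma|^2=p_1(C,C)$ are two-point constraints. Write $t=x\cdot y$. The $x$-th vector in $U$ has components
$$\ell+\sum_y\big(t^2-\tfrac32qt-\tfrac1n\big)\ \text{ along }x,\qquad \sum_y\big(t-\tfrac32q\big)(y-tx)\ \text{ orthogonal to }x.$$
Their squared lengths are the three-point constraints of Bachoc and Vallentin [BV] of degrees 0 and 1.

For $N=v$ we have $\ell=0$, and (6) is a polynomial three-point certificate in the fixed-cardinality setting of [CW]. It gives $\Theta\le0$, so the inner products cannot all be less than $q$. For arbitrary $N$, (6) gives $N\le v$ for $q$-codes directly. In that case the degree-0 test function also involves the indicator of $y=x$. ∎

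## 5. Proof of Theorem 3

We treat nearly antipodal points separately, an idea used in other forms by Musin [M] and Pfender [P].

Put $s=n^{-1/2}\le1/64$ and $N=n(n+2)$. Fix a sufficiently small absolute constant $c>0$, put $\varepsilon=cs^2$, and then take $A$ large in terms of $c$. All $O$-constants are absolute.

Let $|C|=N$ and $E_h(C)\le E_h(\mathcal K)\le N^2h(s)$. Since $h(s+\varepsilon)\ge n^{Ac}h(s)$, **all inner products of $C$ are at most $s+\varepsilon$.**

### Step 1. Reduction

Define
$$k=(t-s)(t+s)^2,\qquad\psi=t^4+\tfrac23st^3-s^2t^2,\qquad\chi=t^2(t+s)^2.$$
Then $k=p_3+sp_2+\kappa p_1$, where $\kappa=2(1-s^2)/(n+2)$. Put
$$K_\pm=\pm k(\pm1)=(1-s^2)(1\pm s),$$
so that $\psi(1)+\psi(-1)=K_++K_-$.

Let $H$ interpolate $h$ at $-1,-s,-s,0,0$. By (2), $H$ has nonnegative monomial coefficients, $h-H\ge0$ on $[-1,1)$, and $(h-H)'''\ge0$ on $[0,1)$. By (1), $E_H(C)\ge E_H(\mathcal K)$.

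We have $sH'(s)\le4H(s)\le4h(s)$. So $(h-H)'(s)>0$, hence $(h-H)(s)>0$, and
$$\frac{s(h-H)'(s)}{(h-H)(s)}\ge sAn\log n-4.$$
Write the left side as $3+1/\theta$. Then $0<\theta\le cs$, and a positive multiple $g$ of $h-H$ satisfies
$$g(s)=4\theta s^4,\qquad g'(s)=(4+12\theta)s^3.$$

Put $\Psi=\psi+\theta\chi$. We shall prove
$$\Psi(C,C)-E_g(C)\le N\big(\Psi(1)+\Psi(-1)\big)+\tfrac23s\,k(C,C).\tag{7}$$
Equality holds for $\mathcal K$, because $g$ vanishes at $-1,-s,0$, while $g(s)=\Psi(s)+\Psi(-s)$ and $k(\mathcal K,\mathcal K)=0$. Moreover
$$\Psi-\tfrac23sk=p_4+\Big(\frac6{n+4}-\frac5{3n}\Big)p_2+\tfrac23s^3p_1+\frac\kappa n+\theta\chi$$
is PD. So (1) and (7) imply $E_g(C)\ge E_g(\mathcal K)$, and hence $E_h(C)\ge E_h(\mathcal K)$.

### Step 2. A one-sided Bessel inequality

For distinct points of $C$ we have $k(x\cdot y)\le O(s^2\varepsilon)$, and $Ns^2\varepsilon=O(c)$. So there is $K=K_++O(c)$ such that, for all weights $\omega_x\ge0$,
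$$\sum_{x,y}\omega_x\omega_yk(x\cdot y)\le K\sum_x\omega_x^2,\qquad \sum_{x\ne y}\omega_x\omega_y\big(-k(x\cdot y)\big)_+\le K\sum_x\omega_x^2.\tag{8}$$
The second inequality uses that $k$ is PD.

Choose vectors with $\langle\phi_i(x),\phi_i(y)\rangle=p_i(x\cdot y)$, and let $\Phi=(\sqrt\kappa\,\phi_1,\sqrt s\,\phi_2,\phi_3)$. For any vector $Y$, put $\omega_z=\langle Y,\Phi(z)\rangle_+$. Then
$$\sum\omega_z^2=\Big\langle Y,\sum\omega_z\Phi(z)\Big\rangle\le|Y|\Big(K\sum\omega_z^2\Big)^{1/2},$$
so $\sum\omega_z^2\le K|Y|^2$.

Let $w\in\mathbb R^n$, $\rho=|w|^2$ and $\eta_z=w\cdot z$. Taking $Y$ built from $\phi_1(w/|w|)$ and $\phi_2(w/|w|)$ gives, for real $\alpha,\beta$,
$$\sum_{z\in C}\big(\alpha\eta_z+\beta(\eta_z^2-s^2\rho)\big)_+^2\le K\Big(\frac{\alpha^2\rho}\kappa+\frac{\beta^2\rho^2}s\Big).$$

Suppose $\rho\le s/6$. Then $Ks^2/\kappa\le0.51$, $K\rho/s\le0.17$ and $s^2\sqrt{N\rho}\le0.052$. Use $(\alpha,\beta)=(s,0)$ for the positive $\eta_z$. For the negative ones, use $(-s,1)$ and the triangle inequality in $\ell^2$. This gives
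$$\sum_{\eta_z>0}s^2\eta_z^2+\sum_{\eta_z<0}\big(s|\eta_z|+\eta_z^2\big)^2\le\Big(0.51+\big(\sqrt{0.68}+0.052\big)^2\Big)\rho\le1.28\rho.\tag{9}$$

### Step 3. A two-variable inequality

For $v,t\in[-1,s+\varepsilon]$ and $\eta=v+t$, we claim
$$\Psi(v)+\Psi(t)-g(v)-g(t)\le3s^2\eta^2-\tfrac{10}3s\eta^3+\eta^4+O(\sqrt c\,)(s^2\eta^2+\eta^4).\tag{10}$$
When $\eta=0$, the left side is negative unless $v\in\{0,\pm s\}$.

Rescale the variables by $s$ and the functions by $s^4$, so that $s=1$ in this step. Put $y=\sqrt c$ and assume $v\ge t$. Expansion gives the identity
$$\psi(v)+\psi(t)=3\eta^2-\tfrac{10}3\eta^3+\eta^4-P,\qquad P=(1-v)(1-t)(3\eta^2+v^2+t^2).$$
It therefore suffices to bound $F=P+(g-\theta\chi)(v)+(g-\theta\chi)(t)$ from below.

*Case $v\le1-y$.* Here $P\ge y^2(v^2+t^2)$ and $g\ge0$. For $u\in\{v,t\}$, we have $\chi(u)\le4u^2$ if $u\ge-3$, and $\chi(u)=O(\eta^4)$ otherwise. Since $\theta\le y^2/64$,
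$$F\ge\tfrac12y^2(v^2+t^2)-O(y)\eta^4.$$

*Case $v=1+\xi$ with $|\xi|\le y$.* By (3),
$$(g-\theta\chi)(v)\ge4\xi+\big(3/y-O(1)\big)\xi^2.$$
Since $t=-1-\xi+\eta$, we also have
$$\chi(t)=O(\xi^2+\eta^2+\eta^4),\qquad P=-4\xi+O\big(\xi^2+|\xi\eta|+|\xi\eta^3|\big).$$
The arithmetic–geometric mean inequality gives $F\ge\xi^2/y-O(y)(\eta^2+\eta^4)$.

These two bounds prove both assertions.

### Step 4. Splitting the code

Call $x,x'\in C$ a *pair* if $|x+x'|^2\le s/6$. A point lies in at most one pair, since two partners would have inner product greater than $1/2$. Let $G$ be the set of paired points and $B=C\setminus G$.

Put $r=(t+s)k$. Then $\Psi=r-f+\theta(\chi+k)$, where
$$f=r-\psi+\theta k=\tfrac43sp_3+s^2p_2+\frac{2s(n-2)}{n(n+2)}p_1+\theta k.$$
With $\gamma=\frac43s+\theta$, both $f$ and $\gamma k-f$ are PD. By Cauchy–Schwarz,
$$-f(B,C)\le\gamma\sqrt{k(B,B)\,k(C,C)}\le\tfrac23s\,k(C,C)+\frac{3\gamma^2}{8s}k(B,B).$$
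Also $\chi+k=(t+s)^2(t^2+t-s)\le O(s^4)$ on $[-1,s+\varepsilon]$. Hence, with $\mu=s+3\gamma^2/(8s)=\frac53s+O(cs)$,
$$\Psi(B,C)\le r(B,G)+[(t+\mu)k](B,B)+\tfrac23s\,k(C,C)+O(cs)|B|.\tag{11}$$

### Step 5. Paired points

Fix a pair $x,x'$. Put $\rho=|x+x'|^2$ and $\eta_z=(x+x')\cdot z$, and write $\eta^-=\max(-\eta,0)$.

We have $r\le O(s^3\varepsilon)$ on $[-s,s+\varepsilon]$, and $r(-s-e)=2se^3+e^4$ for $e\geq0$. The latter function of $e$ is increasing and superadditive. The amounts by which $x\cdot z$ and $x'\cdot z$ fall below $-s$ total at most $\eta_z^-+\varepsilon$. So, for $z\in B$,
$$r(x\cdot z)+r(x'\cdot z)\le2s(\eta_z^-)^3+(1+O(c))(\eta_z^-)^4+O(s^3\varepsilon).\tag{12}$$
Summed over all pairs and all $z\in B$, the last term contributes $O(cs)|B|$.

For $z\ne x,x'$, add the other terms of (12), if $z\in B$, to the right side of (10).

- If $\eta_z\ge0$, then $\eta_z\le3s$, and the result is at most $(3+O(\sqrt c))s^2\eta_z^2$.
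- If $\eta_z<0$, the result is at most $(3+O(\sqrt c))(s|\eta_z|+\eta_z^2)^2$.

By (9), the sum over $z$ is at most $3.9\rho$.

On $[-1,-1+s/12]$ we have $-\Psi'\ge4-3s-2s^2\ge3.95$. Since $x\cdot x'=-1+\rho/2$, it follows that $2\Psi(x\cdot x')\le2\Psi(-1)-3.95\rho$. Summing over pairs and using $g\ge0$,
$$\Psi(G,C)+r(B,G)-E_g(C)\le|G|\big(\Psi(1)+\Psi(-1)\big)-0.05\sum_{\rm pairs}\rho+O(cs)|B|.\tag{13}$$

### Step 6. Unpaired points

Suppose $B\ne\varnothing$. For $x,y\in B$, put $a_{xy}=-k(x\cdot y)$ if $x\cdot y<-s$, and $a_{xy}=0$ otherwise. Define
$$m_x=\sum_ya_{xy},\qquad W_x=-x\cdot\sum_ya_{xy}y,$$
and let $W$ be the average of $W_x$ over $B$. By (8), the nonnegative matrix $(a_{xy})$ has operator norm at most $K$. So the average of $m_x^2$ is at most $K^2$.

For $-1\le t<-s$,
$$-k(t)=|t|^3(1-s^2/t^2)(1-s/|t|)\le K_-|t|^3.$$
The negative inner products in $B$ satisfy $|t|\le u:=1-s/12$. Hence $\sum_ya_{xy}^2\le u^2K_-W_x$, and
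$$W_x^2\le\Big|\sum_ya_{xy}y\Big|^2\le(1-s)u^2K_-W_x+(s+\varepsilon)m_x^2.$$
Averaging, $\zeta=W/K_-$ satisfies
$$\zeta^2\le(1-s)u^2\zeta+s\Big(\frac{1+s}{1-s}\Big)^2+O(cs).$$
If $\zeta>u$, division by $\zeta$ gives
$$\zeta\le\big(1-\tfrac76s+0.2s^2\big)+s(1+4.3s)+O(cs)=1-\tfrac s6+4.5s^2+O(cs)<u,$$
a contradiction. So $W\le uK_-$.

For $t<-s$ we have $(t+\mu)k(t)\le(1-\mu)|t|\,(-k(t))$. On $[-s,s+\varepsilon]$ we have $(t+\mu)k(t)\le O(s^3\varepsilon)$. Therefore
$$\frac{[(t+\mu)k](B,B)}{|B|}\le(1+\mu)K_++(1-\mu)uK_-+O(cs)\le K_++K_--\frac s{50}.\tag{14}$$
The last step uses $\mu(K_+-K_-)\le0.053s$ and $(1-\mu)K_-/12\ge0.079$.

### Step 7. Conclusion

Combine (11), (13) and (14), and use $K_++K_-\le\Psi(1)+\Psi(-1)$. For small $c$ this gives (7), with $0.05\sum\rho+s|B|/100$ to spare.

If $C$ is a minimizer, equality holds in (7). Then $B=\varnothing$ and every $\rho$ is $0$, so $C$ is antipodal. The strictness statement in Step 3 puts all its other inner products in $\{0,\pm s\}$. ∎

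## 6. Proof of Proposition 4

The polynomial $f=t^2(t^2-\frac19)$ is PD for $n=22$, with constant Gegenbauer coefficient $1/1584$. It is nonpositive on $[-\frac13,\frac13]$, and $f\le\frac43(t^2-\frac13)$ on $[-1,-\frac23]$.

Fix $x\in C$, and let $y_1,\dots,y_M$ be the points with $h_i=-x\cdot y_i\ge\frac23$. Following Pfender [P],
$$\Big(\sum h_i^2\Big)^2\le\Big|\sum h_iy_i\Big|^2\le\tfrac23\sum h_i^2+\tfrac13\Big(\sum h_i\Big)^2\le\frac{2+M}3\sum h_i^2.$$
Thus $\sum(h_i^2-\frac13)\le\frac23$, and so $f(\{x\},C)\le f(1)+\frac89=\frac{16}9$. Hence
$$\frac{|C|^2}{1584}\le f(C,C)\le\frac{16}9|C|,$$
which gives $|C|\le2816$. ∎

## References

- [Ba] I. Balla, *Small codes*, arXiv:2305.19047.
- [BCD] P. Boyvalenkov, D. Cherkashin, P. Dragnev, *Universal optimality of $T$-avoiding spherical codes and designs*, arXiv:2501.13906.
- [BCDG] P. Boyvalenkov, D. Cherkashin, P. Dragnev, P. Grabner, *Levenshtein-type bounds for $(a,b)$-avoiding spherical codes*, arXiv:2611.08709.
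- [BD] P. Boyvalenkov, P. Dragnev, *Energy of codes with forbidden distances in 48 dimensions*, arXiv:2412.07577.
- [Bi] N. Biggs, *Strongly regular graphs with no triangles*, arXiv:0911.2160.
- [BV] C. Bachoc, F. Vallentin, *New upper bounds for kissing numbers from semidefinite programming*, J. Amer. Math. Soc. 21 (2008).
- [CCEK] H. Cohn, J. Conway, N. Elkies, A. Kumar, *The $D_4$ root system is not universally optimal*, Experiment. Math. 16 (2007).
- [CK] H. Cohn, A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007).
- [CLL] H. Cohn, D. de Laat, N. Leijenhorst, *Optimality of spherical codes via exact semidefinite programming bounds*, arXiv:2403.16874.
- [CW] H. Cohn, J. Woo, *Three-point bounds for energy minimization*, J. Amer. Math. Soc. 25 (2012).
- [M] O. Musin, *The kissing number in four dimensions*, Ann. of Math. 168 (2008).
- [P] F. Pfender, *Improved Delsarte bounds for spherical codes in small dimensions*, J. Combin. Theory Ser. A 114 (2007).
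- [R] M. Rosenfeld, *Almost orthogonal lines in $E^d$*, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4 (1991).
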